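# Charge localization for many electrons in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on charge transport for spin polarized electrons with unscreened Coulomb repulsion on a two dimensional (2D) disordered lattice. The bounds are uniform in the number of electrons $N_p$ and in the system size $L$. For any disorder $W>0$ and large $r_s$, states of total excitation energy below $V/\ln r_s$, where $V$ is the hopping, transport no charge during a time $\exp(r_s^{1-o(1)})$. For $N_p\le L^\alpha$ with $\alpha<2/3$, all these states are charge localized for all times. At strong disorder we obtain the time $\exp[c(W/V)^{1/8}]$ for any filling and any density-density interaction, and a similar bound at nonzero temperature.

## 1 Introduction

The scaling theory of localization [1] predicts that independent electrons in a 2D random potential form an insulator. Experiments at large ratio $r_s$ of the Coulomb and Fermi energies [2] raised the question of whether repulsion changes this conclusion. Shepelyansky and Song [3] studied it in the Anderson model with Coulomb interaction. For two electrons their golden rule estimate (see also [4]) gives an insulator at large $r_s$. For up to 30 electrons their level statistics indicate a localized ground state, and ergodic states above a total energy $E_c$ independent of $N_p$. They left open whether the ergodic states conduct.

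The passage from a few electrons to a finite density is delicate, since long range interactions can destroy localization [5]. The rigorous multi-particle theory [6,7] treats a fixed number of particles with rapidly decaying interaction. At finite density there are results on ground states of special 1D models [8,9], and on very slow transport in models with short range couplings [10]. We know of no corresponding result for a finite density of electrons with $1/r$ repulsion in 2D.

Here we establish an insulating regime of this model for arbitrary $N_p$. We first treat large $r_s$ at any disorder (Section 2). The main step is a lower bound on the potential felt by one electron, which needs no assumption about screening. It adapts to fermions the averaging method for classical Coulomb gases, due to Lieb, Leblé and Thoma (see [11]). We then treat strong disorder at any $r_s$ (Section 3). There we use a higher rank form of the isolation lemma [12], in the spirit of [13], to justify Kohn's picture of an insulator as a wave function disconnected in configuration space [14]. Section 4 discusses the scope of the results.

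## 2 Dilute Coulomb electrons in the 2D Anderson model

We consider $N_p\ge2$ spinless fermions on an $L\times L$ torus, with

$$H=V\sum_{\langle ij\rangle}a_i^\dagger a_j+\sum_i w_in_i+U\sum_{i>j}G(i-j)\,n_in_j .\tag{1}$$

The $w_i$ are independent and uniform in $[-W/2,W/2]$. The filling is $\nu=N_p/L^2$, and $r_s=U/(2V\sqrt{\pi\nu})$. In place of the eight images used in [3] we take the full periodic (Ewald) potential

$$G(x)=2\pi\int_0^\infty\big(K_t(x)-L^{-2}\big)dt,\qquad K_t(x)=\sum_{m\in\mathbb Z^2}\frac{t}{2\pi\,(t^2+|x+mL|^2)^{3/2}} .\tag{2}$$

In the basic cell, $G(x)-1/|x|$ is $1/L$ times a smooth function of $x/L$. Hence $|G|\le C/|x|$ and $|\nabla^2G|\le C/|x|^3$. The levels are $E_0\le E_1\le\dots$, and $P_E$ projects on those with $E_k-E_0\le E$. We set $\hbar=k_B=1$.

To measure transport, take a simple closed curve $\gamma$ of length $|\gamma|$ on the dual lattice. Let $c=0,\pm1$ be the charge carried across $\gamma$ by a hop, and let $H_\theta$ be obtained by multiplying each hop by $e^{i\theta c}$. We call $\gamma$ *blocked with leak $\varepsilon$* if there is an integer valued function $X$ of the occupation numbers such that

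$$\big\|\big(e^{-i\theta X}H_\theta e^{i\theta X}-H\big)P_E\big\|\le\varepsilon V\quad\text{for all }\theta .\tag{3}$$

The function $X$ may depend on the disorder, but it involves only sites within a given distance of $\gamma$, called the *range*. Similar dressed charges are used for gapped systems [15]. Property (3) has two consequences.

First, suppose that $\gamma$ encloses a region of charge $Q$. Then $\tilde Q=Q-X$ is this charge with a boundary correction, and $e^{-i\theta X}H_\theta e^{i\theta X}=e^{i\theta\tilde Q}He^{-i\theta\tilde Q}$. For a normalized $\psi=P_E\psi$, Duhamel's formula gives
$$\|(e^{i\theta\tilde Q}e^{-iHt}e^{-i\theta\tilde Q}-e^{-iHt})\psi\|\le\varepsilon V|t|.$$
The average of the first operator over $\theta$ is the part of $e^{-iHt}$ that conserves $\tilde Q$. So two measurements of $\tilde Q$, a time $t$ apart, disagree with probability at most $2\varepsilon V|t|$.

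Second, suppose that $\gamma$ winds around the torus, so that $\theta$ twists the boundary condition. The min-max principle gives $E_k(\theta)\le E_k+\varepsilon V$ for $E_k-E_0\le E$. Our proofs of (3) also apply with $H_\theta$ as the starting Hamiltonian, since the twist can be gauged away in every square that we use. For a given $\theta$, at the price of doubling the exceptional probability, we get

$$|E_k(\theta)-E_k|\le\varepsilon V\qquad\text{for }E_k-E_0\le E-2\varepsilon V .\tag{4}$$

This insensitivity to boundary conditions is the usual test for an insulator [14].

We now fix $U,V,W>0$ and $0<\eta<1/10$. The mean distance between electrons, $R=\nu^{-1/2}\le L$, is proportional to $r_s$ and is taken large. In this section the constants $C$ and the lower bound on $R$ depend only on $\eta$, $U/V$ and $W/V$. We use three lengths,
$$s=\lfloor R^{1-\eta}\rfloor,\qquad r=R^{2-\eta},\qquad D=\lfloor R^{1-7\eta}\rfloor .$$
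Note that $r/s^2\to\infty$ and $\nu r=R^{-\eta}\to0$.

We add $4V+W/2$ to the one-particle Hamiltonian $h$, so that $0\le h\le b=W+8V$. The lowest eigenvalue of its restriction $h_\Omega$ to a set $\Omega$ is denoted by $\lambda(\Omega)$. We write $H^-$ for the Hamiltonian of $N_p-1$ electrons. Their potential is $\Phi_x=U\sum_zG(x-z)n_z$, with the convention $G(0)=1$.

*Moving one electron.* Around each site $y$ take the four squares $y+(\pm[1,s])\times(\pm[1,s])$, and let $u_1,\dots,u_4$ be the normalized ground states of $h$ in them. The centers of mass of the $|u_\alpha|^2$ lie in four different open quadrants. Some convex combination $\sum t_\alpha|u_\alpha|^2$ therefore has center of mass exactly $y$. Put
$$e_y=\sum_\alpha t_\alpha\langle u_\alpha,hu_\alpha\rangle,\qquad \bar\Phi_y=\sum_{\alpha,z}t_\alpha|u_\alpha(z)|^2\Phi_z .$$

Given a site $x$, choose a random site $z'$ in three steps:

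1. Choose a point $\zeta$ with density $K_r(\zeta-x)$.
2. Round $\zeta$ to a corner $y$ of its plaquette, with bilinear weights. Call the law of this corner $p_y$.
3. Choose $z'$ from the mixture attached to $y$.

Given $\zeta$, the vector $z'-\zeta$ has mean zero and length at most $3s$. We claim that for every site $z$

$$\mathbb E\,G(z'-z)\le G(x-z)-rK_r(x-z)+2\pi r/L^2 .\tag{5}$$

Since $K_r*K_t=K_{r+t}$, and $K_t\ge(t/r)K_r$ for $t\le r$, we have away from the origin
$$G-K_r*G=2\pi\int_0^r(K_t-L^{-2})\,dt\ge\pi rK_r-2\pi r/L^2 .$$
It remains to bound the error made by replacing $\zeta$ with $z'$.

The kernel $K_r$ varies by a bounded factor over distances of order $r$. The region $|\zeta-z|<6s$ thus contributes at most $Cs^2K_r(x-z)$, because $G$ is bounded on the lattice and its singularity is integrable. Elsewhere, Taylor's formula bounds the conditional error by $Cs^2|\zeta-z|^{-3}$. To integrate this on the plane, put $d=r+|x-z|$. The region $|\zeta-z|\le d/2$ gives $Csr/d^3$, and its complement gives $Cs^2/d^3$. Summing over images yields $CsK_r(x-z)$.

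As $s^2\ll r$, this proves (5) for $z\ne x$. For $z=x$, the bound $K_r\le C(r^{-2}+L^{-2})$ shows that the left side tends to zero and the right side to one.

We must also respect the Pauli principle. Let $\Pi_y$ project on states in which the square $y+[-s,s]^2$ is empty, and let $N_y$ count the electrons in $y+[-s-1,s+1]^2$. Adding an electron in the orbital $u_\alpha$ to a state $\Pi_y\chi$ preserves its norm. The variational principle, averaged over $\alpha$, gives
$$\Pi_y(H^-+\bar\Phi_y)\Pi_y\ge(E_0-e_y)\Pi_y .$$

Let $\Delta\ge0$ be the smallest number such that $H^-+\Phi_z\ge E_0-\Delta$ for all $z$. This bounds the complementary block. The two blocks are coupled only by hops across the boundary of the square, for which $2|\langle\chi,a_i^\dagger a_j\Pi_y\chi\rangle|\le\langle\chi,(n_i+n_j)\chi\rangle$. Since $e_y\ge0$,

$$H^-+\bar\Phi_y\ge E_0-e_y-\Delta(1-\Pi_y)-4VN_y .\tag{6}$$

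Average (6) with the weights $p_y$. Then use (5), multiplied by $Un_z$ and summed over $z$, together with $\sum_yp_yN_y\le Cs^2\sum_zK_r(x-z)n_z$. With $\bar e_x=\sum_yp_ye_y$ and $A=Ur/(Cs^2)-4V$ we find
$$H^-+\Phi_x\ge E_0-\bar e_x-2\pi U\nu r+\sum_yp_y\big[AN_y-\Delta(1-\Pi_y)\big].$$

For large $R$ we have $A>b+2\pi U\nu r$. Since $N_y\ge1-\Pi_y$, the last sum is at least $-(\Delta-A)_+$. This holds for every $x$, so $\Delta\le b+2\pi U\nu r+(\Delta-A)_+$, which excludes $\Delta>A$. The last sum is therefore nonnegative. For every site and every realization of disorder,

$$H^-+\Phi_x\ge E_0-\bar e_x-2\pi UR^{-\eta}.\tag{7}$$

*Wells and barriers.* For the uniform distribution, the integrated density of states of $h$ on $\mathbb Z^2$ satisfies

$$\ln\mathcal N(\mu)=-(\kappa+o(1))\,(V/\mu)\ln(V/\mu),\qquad\mu\downarrow0,\tag{8}$$

with $\kappa>0$. This is Theorem 1.3 of Biskup and König [16], with their scale function $\alpha_t=(t/\ln t)^{1/4}$. For a square $\Lambda_\ell$ of side $\ell$,

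$$C^{-1}\mathcal N(\mu-CV/\ell^2)\le\mathbb P\big(\lambda(\Lambda_\ell)\le\mu\big)\le(\ell+1)^2\mathcal N(\mu).\tag{9}$$

For the upper bound, apply min-max to a tiling by squares separated by single rows. For the lower bound, take $\sum f_j^2=1$ with $|\nabla f_j|\le C/\ell$, supported on squares of side $\ell$ with bounded overlap. By the IMS localization formula, $h>\mu-CV/\ell^2$ on functions that vanish on all squares with $\lambda\le\mu$. The codimension of this space per site is at most $C\,\mathbb P(\lambda(\Lambda_\ell)\le\mu)$.

Choose $\mu$ by $\kappa(V/\mu)\ln(V/\mu)=(2-4\eta)\ln R$, and put $g=\eta\mu$. Then $g\ge V/\ln r_s$ for large $R$, and
$$\mathcal N(\mu(1-o(1)))=R^{-2+4\eta+o(1)},\qquad \mathcal N(\mu+4g)\le R^{-2+12\eta}.$$

A square of side $s$ contains $R^{2-2\eta-o(1)}$ disjoint squares of side $\lceil\ln R\rceil$. By (9) and independence, $\mathbb P(e_y>\mu)\le\exp(-R^{2\eta-o(1)})$. The weights $p_y$ are not random and $e_y\le b$, so Markov's inequality applies to $\bar e_x$. By (7),

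$$H^-+\Phi_x-E_0\ge-\mu-2g\tag{10}$$

holds at a given site except with probability $\exp(-R^{3\eta/2})$.

Call $x$ a *barrier site* if $\lambda(x+[-D-1,D+1]^2)>\mu+4g$. Call the connected components of the other sites *islands*. Divide the torus into cells with sides between $D$ and $2D$. By (9), a cell meets an island with probability at most $CD^2R^{-2+12\eta}\le CR^{-2\eta}$.

These events have a bounded range of dependence, measured in cells. A chain of $j$ such cells starting from a given one thus exists with probability at most $4^j(CR^{-2\eta})^{j/C}\le e^{-j}$. Take $j=\lceil R^{2\eta}\rceil$. Except with probability $\exp(-R^{2\eta})$, the island of a given site has diameter at most $CR^{1-5\eta}\le R/10$.

*The barriers are empty.* Let $E\le g$, let $x$ be a barrier site or a neighbor of one, and assume (10) on $\Omega=x+[-D,D]^2$. We use the identity
$$a_zH=(H^-+\Phi_z)a_z+\sum_{z'}h_{zz'}a_{z'} .$$
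For $\Psi_z=a_zP_E$ with $z\in\Omega$, it reads
$$\mathcal K\Psi-\Psi(H-E_0)=S,\qquad \mathcal K_{zz'}=h_{zz'}+\delta_{zz'}(H^-+\Phi_z-E_0).$$
The source $S$ is supported on the boundary of $\Omega$, and $\|S_z\|\le4V$. Since $\mathcal K\ge2g>E$,
$$\Psi=\int_0^\infty e^{-\tau\mathcal K}S\,e^{\tau(H-E_0)}P_E\,d\tau .$$

Choose a gauge in $\Omega$ with negative hopping, so that $e^{-\tau h_\Omega}$ has nonnegative entries. Trotter's formula and (10) give $\|(e^{-\tau\mathcal K})_{xz}\|\le e^{\tau(\mu+2g)}(e^{-\tau h_\Omega})_{xz}$. Therefore

$$\|a_xP_E\|\le4V\sum_{z\in\partial\Omega}(h_\Omega-\mu-3g)^{-1}_{xz}\le\frac{CDV}{g}\Big(1-\frac gb\Big)^{D}\le\exp(-R^{1-8\eta}).\tag{11}$$

The middle step is the Neumann series for a nearest neighbor matrix with spectrum in $[g,b]$.

Now suppose that (10) and the bound on islands hold within distance $R$ of $\gamma$. An island containing a bond crossed by $\gamma$ lies in a contractible square. On it we can write $c(i\to j)=f_j-f_i$ with integers $f_i$. Put $f=0$ elsewhere and $X=\sum f_in_i$. The phases in (3) then cancel, except on at most $C|\gamma|R^2$ bonds. Each of these has a barrier site as an endpoint, so (11) applies at both of its ends. We have proved the following.

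**Result 1.** *Let $U,V,W>0$, $0<\eta<1/10$ and $r_s\ge r_0(\eta,U/V,W/V)$. Put*

$$E=V/\ln r_s,\qquad \xi=r_s^{1-9\eta}.\tag{12}$$

*For any $L$, a given curve $\gamma$ is blocked with range $\nu^{-1/2}$ and leak $|\gamma|e^{-\xi}$, with probability at least $1-|\gamma|\exp(-r_s^\eta)$.*

The leak is thus as small as the amplitude for tunneling over almost the whole distance between electrons. The other electrons, however numerous, cannot remove the barrier.

We can go further for individual eigenstates $\psi_k$. Suppose $L^2\le\exp(r_s^\eta)$, so that with high probability (10) and the bound on islands hold everywhere. The spectrum is almost surely simple, because the discriminant is a polynomial in $w$ that is nonzero at $w_i=2^it$ for large $t$. Put $\mathcal E_k=E_0+\dots+E_k$. Second order perturbation theory gives
$$\chi_k:=\sum_i\sum_{l\ne k}\frac{|\langle\psi_l,n_i\psi_k\rangle|^2}{|E_l-E_k|}\le-\frac12\sum_i\frac{\partial^2(\mathcal E_k+\mathcal E_{k-1})}{\partial w_i^2}.$$

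The function $\mathcal E_k$ is concave in $w_i$, with slope in $[0,k+1]$. The disorder average of $\chi_k$ is therefore at most $L^2(k+1)/W$. Let $M=\lceil e^\xi\rceil$. Except with probability $1/M$, we have $\chi_k\le L^2M^3/W$ for all $k<M$.

For the charge $Q$ of any island, the Cauchy–Schwarz and Hölder inequalities and (11) give
$$\operatorname{Var}_kQ=\sum_{l\ne k}|\langle\psi_l,Q\psi_k\rangle|^2\le\big(L^2\chi_k\,\|[H,Q]\psi_k\|\big)^{2/3}\le\big(CL^6M^3e^{-R^{1-8\eta}}\big)^{2/3}\le e^{-5\xi}.$$
An integer variable differs from the integer nearest to its mean with probability at most four times its variance. We sum this over the islands and use (11) on the barrier sites.

**Result 2.** *Under the assumptions of Result 1, the following holds with probability at least $1-L^2\exp(-r_s^\eta)$. All islands have diameter below $\nu^{-1/2}$. Every eigenstate with $E_k-E_0\le E$ and $k<e^\xi$ has, up to a weight $e^{-\xi}$, a definite number of electrons on each island and none outside.*

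If $N_p\le L^\alpha$ with $\alpha<2/3$, choose $\eta$ so that $\alpha<(1-\alpha/2)(1-9\eta)$. For large $L$ the number of states is at most $L^{2N_p}<e^\xi$, so the restriction on $k$ disappears. The off-diagonal part of $QP_E$ then has squared Hilbert–Schmidt norm at most $e^{-4\xi}$. Hence $\|(Q(t)-Q)P_E\|\le e^{-\xi}$ for every island and for all times.

## 3 Multi-electron problem at strong disorder

At moderate $r_s$ the barriers above are absent, and we use the disorder differently. We replace the Coulomb term in (1) by an arbitrary real function of the occupation numbers, independent of $w$. This includes the interaction of [3] at any $U$. Constants in this section are absolute.

We also allow the Gibbs state $\rho=e^{-H/T}/Z$. In that case $\|OP_E\|$ in (3) is replaced by $(\operatorname{Tr}O^\dagger O\rho)^{1/2}$, and the bound on repeated charge measurements follows as before. The case of fixed total energy will be labeled $T=0$.

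*Low energy patterns.* Let $B$ be a finite set and let $F:\{0,1\}^B\to\mathbb R\cup\{+\infty\}$ be fixed and not identically infinite. Let $\mathcal L$ be the set of $\sigma$ for which $F(\sigma)+w\cdot\sigma$ is within $\delta$ of its minimum $f(w)$. We claim that its affine dimension satisfies

$$\mathbb P(\dim\mathcal L\ge m)\le(100\,\delta|B|/W)^m .\tag{13}$$

If $\dim\mathcal L\ge m$, the projection of $\mathcal L$ on some $m$ coordinates has full dimension. Fixing the other $w_i$ and minimizing over the other $\sigma_i$, we reduce to $|B|=m$. Then $\mathcal L$ contains the vertices of a simplex of volume at least $1/m!$. Shrink it by a factor 2 about its barycenter.

For $q\in[0,1]^m$, let $A_q$ be the set of $w$ for which $q$ lies in such a shrunken simplex. Fix $w'\in A_q$, with vertices $\sigma_0,\dots,\sigma_m$ and $q=\sum t_j\sigma_j$, where $t_j\ge1/(2m+2)$. For any $w\in A_q$,
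$$(w-w')\cdot q-\delta\le f(w)-f(w')\le(w-w')\cdot\sigma_j+\delta .$$
The left inequality tests $f(w')$ with the vertices belonging to $w$. The right one tests $f(w)$ with $\sigma_j$.

The numbers $y_j=(w-w')\cdot(\sigma_j-q)+2\delta$ are thus nonnegative, and $\sum t_jy_j=2\delta$. Hence $y_1+\dots+y_m\le4(m+1)\delta$. The map $w\mapsto(y_1,\dots,y_m)$ has Jacobian $t_0|\det(\sigma_j-\sigma_0)|\ge t_0$, so
$$\operatorname{vol}A_q\le(2m+2)\,[4(m+1)\delta]^m/m!\,.$$
Each exceptional $w$ belongs to $A_q$ for a set of $q$ of volume at least $2^{-m}/m!$. By Fubini's theorem the exceptional set has volume at most $(2m+2)[8(m+1)\delta]^m$. Multiply by $W^{-m}|B|^m/m!$ and use $(m+1)^m\le e^mm!$ and $2m+2\le4^m$. This gives (13).

We apply this along $\gamma$. For each plaquette $p$ on $\gamma$, let $S_p$ be the square of $14m^2+1$ by $14m^2+1$ plaquettes centered at $p$. Let $B=B_p$ be the set of its $196m^4$ interior sites. Removing all hops on bonds that touch $B$ gives an operator $H_B$ with $\|H-H_B\|\le v=420m^4V$.

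The operator $H_B$ conserves the pattern $\sigma$ of occupations in $B$. The free energy of the sector $\sigma$, or its lowest energy at $T=0$, has the form $F(\sigma)+w\cdot\sigma$. Here $F$ does not depend on the disorder in $B$, whatever the range of the interaction. With $\delta=W/(300|B|)$, (13) gives $\dim\mathcal L_p<m$ for all $p$ on $\gamma$, except with probability $|\gamma|e^{-m}$.

*Quantum fluctuations.* A current is a real antisymmetric function on oriented bonds. Its size is the number of bonds where it is nonzero, and $\operatorname{div}$ denotes the net inflow at a site. For a configuration $n$, let $d_p(n)$ be the least size of a current $j$ such that $n-\sigma=\operatorname{div}j$ on $B_p$ for some $\sigma\in\mathcal L_p$. One hop changes $d_p$ by at most one. Let $Y_p$ project on $d_p\ge m$, and assume

$$v\le\delta/400,\qquad E\le\delta/4,\qquad T\le\delta/(4|B|).\tag{14}$$

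Put $\tau=4m/\delta$, so that $\tau T\le1$. Expand $Y_pe^{-\tau H}$ in the Dyson series in $H-H_B$. In a term of order $l<m$ all intermediate patterns lie outside $\mathcal L_p$. The partition function of these patterns is at most $2^{|B|}e^{-\delta/T}Z_B$, where $Z_B=\operatorname{Tr}e^{-H_B/T}$. Moreover $Z_B\le Z$, since $H_B$ is the block diagonal part of $H$.

Hölder's inequality for Schatten norms now gives
$$\|Y_pe^{-\tau H}\|_{1/(\tau T)}\le Z^{\tau T}\Big[e^{\tau v}\,2^{\tau T|B|}e^{-\tau\delta}+\sum_{l\ge m}\frac{(\tau v)^l}{l!}\Big]\le2e^{-3m}Z^{\tau T}.$$
At $T=0$ the same proof applies to the operator norm, with $e^{-\tau E_0}$ in place of $Z^{\tau T}$. We use $\tau E\le m$ at $T=0$, and Hölder's inequality once more at $T>0$. In the two cases we obtain

$$\|Y_pP_E\|\le e^{-m},\qquad \operatorname{Tr}Y_p\rho\le e^{-2m}.\tag{15}$$

*Absence of winding.* Call a configuration on $\mathcal A=\bigcup_pB_p$ *good* if $d_p\le m$ for all $p$. Consider a sequence $n^0,n^1,\dots$ of good configurations, connected by single hops on bonds touching $\mathcal A$. Electrons may enter or leave $\mathcal A$ freely. We claim that a closed sequence carries no net charge across $\gamma$.

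Fix $p$ and choose $\sigma^l\in\mathcal L_p$ realizing $d_p(n^l)$. Each difference $\sigma^{l+1}-\sigma^l$ is the divergence of a current of size at most $2m+1$. All these differences are linear combinations of at most $m-1$ of them. Hence, for every $l$, the difference $n^l-n^0$ is on $B_p$ the divergence of a current of size at most

$$(m-1)(2m+1)+2m<3m^2 .\tag{16}$$

Let $J$ be the total current accumulated after $l$ hops. For each $p$ choose $j_p$ of size at most $3m^2$ with $\operatorname{div}(J-j_p)=0$ on $B_p$. There is then a height function $\varphi_p$ on the plaquettes of $S_p$ whose jumps are the values of $J-j_p$.

Consider any function on a rectangle of plaquettes with sides at least $14m^2$, having at most $12m^2$ jumps. Some rows and some columns contain no jump. Since rows cross columns, the function takes one common value on all of them, which we call its *background*. The background is additive, and is unchanged by restriction to such a rectangle, as long as at most $12m^2$ bonds are involved.

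Let $I(J)$ be the sum, over consecutive plaquettes $p,p'$ of $\gamma$, of the backgrounds of $\varphi_p-\varphi_{p'}$ on $S_p\cap S_{p'}$. It does not depend on the choice of $j_p$ and $\varphi_p$. Indeed, for another choice $\tilde\varphi_p$, let $b_p$ be the background of $\tilde\varphi_p-\varphi_p$. Each term involves four small currents and changes by $b_p-b_{p'}$, and these changes sum to zero.

By (16), the next hop can be added both to $J$ and to each $j_p$. This leaves the heights unchanged, so $I(J)$ keeps its initial value zero. At the end of a closed sequence we may take all $j_p=0$. Each term is then $\varphi_p(p')-\varphi_{p'}(p')$, and the terms sum to the flux of $J$ across $\gamma$. This proves the claim.

In each connected class of good configurations, we can now define $X(n)$ as the charge carried across $\gamma$ on the way from a reference configuration to $n$. Put $X=0$ elsewhere. The operator $e^{-i\theta X}H_\theta e^{i\theta X}-H$ has norm at most $2v|\gamma|$, and it annihilates all configurations with $d_p<m$ for every $p$. By (15) the leak is at most $840m^4|\gamma|^{3/2}e^{-m}$. Taking $m=\lceil2\xi\rceil$ in (14) gives the last result.

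**Result 3.** *There is an absolute constant $C_0$ with the following property. Let $\xi\ge C_0$, $L\ge C_0\xi^2$ and*

$$W\ge C_0\max(V\xi^8,\;T\xi^8,\;E\xi^4).\tag{17}$$

*For any $N_p$ and any density-density interaction, a given curve $\gamma$ is blocked with range $C_0\xi^2$ and leak $|\gamma|^2e^{-\xi}$, with probability at least $1-|\gamma|e^{-\xi}$.*

At $T=0$ we may take $\xi=(W/C_0V)^{1/8}$ and $E=\sqrt{VW/C_0}$. The window then contains any prescribed multiple of $V$ once $W/V$ is large. If $W/V\ge(\ln L)^9$, the level shifts (4) decay faster than any power of $L$. For $V\le T\ll W$, the time needed to move charge is at least $V^{-1}\exp[c(W/T)^{1/8}]$. This is a bound of variable range hopping type, valid for every such interaction.

## 4 Conclusion

The insulating behavior at large $r_s$ was inferred in [3] from a two-electron estimate and from samples with $N_p\le30$. Result 1 establishes it for any number of electrons and any disorder, over times $\exp(r_s^{1-o(1)})$. It holds below a total energy that depends on $r_s$ but not on $N_p$. Result 2 removes the time limit for up to nearly $L^{2/3}$ electrons. For the ground state it gives definite island charges as soon as $r_s$ exceeds a suitable power of $\ln L$.

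Result 3 covers all $r_s$ at strong disorder. It makes no assumption about level statistics. Even if the states above $E_c$ follow the Wigner-Dyson law, those in the window (17) can move charge only on stretched exponentially long times.

The results have limits. At fixed filling and disorder, with $L\to\infty$, we control long but finite times and do not prove that the dc conductivity vanishes. We do not determine the spacing distribution or the existence of a sharp $E_c$. Our constants are large, so the results do not reach the values $r_s\approx3$ and $W/V\le15$ simulated in [3].
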